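\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bG}{\overline{\Gamma}}
\title{Bounds for the Number of Colors in\\ Random Greedy Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the random greedy edge coloring process of Bar-Noy, Motwani and
Naor. The edges of an $n$-vertex graph of maximum degree $\Delta$ arrive
one by one, and each receives a uniformly random color among those of a
fixed palette that are still free at both of its endpoints. Our main
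result determines how many colors the process needs against an adaptive
adversary: $(\frac{\ee}{\ee-1}+o(1))\Delta$ colors suffice whenever
$\Delta=\omega(\ln n)$, and the constant is best possible, even on
forests. We also show that against an oblivious adversary $1.098\Delta$
colors suffice whenever $\Delta=\omega(\ln^3 n)$. For general graphs and
orders, no constant below the trivial value $2$ was previously known for
this process.

The main proof rests on bounding the availability of a color by a
recursion along a tree of earlier edges, cut off at constant depth.
\end{abstract}

\section{Introduction}
The following random process colors a graph while it is being revealed.
We are given integers $n$, $\Delta$ and $q$. The edges of a simple
$n$-vertex graph of maximum degree at most $\Delta$ arrive one at a time.
A color in $\{1,\ldots,q\}$ is \emph{free} at a vertex if no edge at that
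vertex has received it so far. An arriving edge receives a color chosen
uniformly among those that are free at both of its endpoints. If there is
no such color, the edge stays uncolored and the process \emph{fails}. The
process \emph{succeeds} if every edge gets colored, as it surely does when
$q\ge2\Delta-1$. We ask how small $q$ can be taken.

The answer depends on who supplies the edges. An \emph{oblivious}
adversary fixes the graph and the order in advance. An \emph{adaptive}
adversary chooses each edge after seeing the colors of the earlier ones.
Our main result settles the adaptive case.

\begin{theorem}\label{thm:main}
Fix $\eps>0$.
\begin{enumerate}
\item[(i)] If $\Delta=\omega(\ln n)$ and $q\ge(\frac{\ee}{\ee-1}+\eps)\Delta$,
then against every adaptive adversary the process succeeds with
probability $1-o(1)$.
\item[(ii)] If $\Delta\to\infty$ and $q\le(\frac{\ee}{\ee-1}-\eps)\Delta$,
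then an adaptive adversary can make the process fail with probability
$1-o(1)$, using a forest on $\exp(O(\ln^2\Delta))$ vertices.
\end{enumerate}
\end{theorem}

Our second result shows that an oblivious adversary is much weaker. Put
\[
\lambda^*:=\frac{4\pi}{3\sqrt3},\qquad
c^*:=\frac1{1-\ee^{-\lambda^*}}=1.0977\ldots
\]

\begin{theorem}\label{thm:obl}
Fix $\eps>0$. If $\Delta=\omega(\ln^3n)$ and $q\ge(c^*+\eps)\Delta$, then
against every oblivious adversary the process succeeds with probability
$1-o(1)$.
\end{theorem}

We do not prove that $c^*$ is optimal.

\subsection{Previous bounds on the number of colors}
Bar-Noy, Motwani and Naor~\cite{BMN} proposed the process in 1992. They
conjectured that $(1+o(1))\Delta$ colors suffice against an oblivious
adversary once $\Delta$ is large compared with $\ln n$. For a long time
the process was understood only on a fixed tree, where the endpoints of
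an arriving edge have independent sets of free colors
(see~\cite[Section~1.1]{DGS}). Dudeja, Goswami and Saks~\cite{DGS} proved
that $(1+\eps)\Delta$ colors suffice in two further cases: when the order
is uniformly random and $\Delta=\omega(\ln n)$, and when the adversary is
adaptive and $n=O(\Delta)$. They also give slight extensions of both.

Blikstad, Svensson, Vintan and Wajc~\cite{BSVW25} showed that the process
can fail to beat $2\Delta-1$ when $\Delta=O(\ln n)$. They also gave a
heuristic and experiments indicating that an adaptive adversary forces at
least $\frac{\ee}{\ee-1}\Delta$ colors. Theorem~\ref{thm:main} proves that
prediction and supplies the matching upper bound. To our knowledge, it
was open whether $(2-\eps)\Delta$ colors suffice for general graphs and
orders, against either adversary.

More is known about other algorithms. Kulkarni, Liu, Sah, Sawhney and
Tarnawski~\cite{KLSST} designed one that uses
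$(\frac{\ee}{\ee-1}+o(1))\Delta$ colors against an oblivious adversary. The
algorithms of~\cite{BSVW24,BSVW25} use $(1+o(1))\Delta$ colors, in the
latter paper even against an adaptive adversary. Our results concern the
original process and do not improve on those algorithms.

\subsection{Overview of the proofs}
Let $\lambda=\ln\frac q{q-\Delta}$. To each vertex $v$ and color $c$ we
attach a number $y_v(c)$, which measures how available $c$ is at $v$,
judging by the neighbors of $v$. If these numbers are close to $1$, then
any two vertices share many free colors. Apart from noise and a
normalization, they satisfy
\[
y_v(c)\approx\exp\Big(\sum_iw_i\big(1-y_{u_i}(c)\big)\Big),
\qquad w_i\ge0,\quad \sum_iw_i\le\lambda,
\]
where the $u_i$ are the neighbors of $v$, each taken just before it was
joined to $v$. Substituting this relation into itself produces a tree
rooted at $v$. We cut the tree at constant depth and use trivial bounds at
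the leaves. The relation is decreasing, so lower bounds at one level give
upper bounds at the next, and conversely. For $\lambda<1$ these bounds
close in on $1$, which leads to Theorem~\ref{thm:main}(i). For $\lambda>1$
an adaptive adversary can build such a tree and use it to amplify a small
bias, which leads to Theorem~\ref{thm:main}(ii).

For Theorem~\ref{thm:obl} we expose the coloring in two rounds. Fix two
colors. We first reveal everything except which of the two is which on
each two-colored path or cycle. The remaining randomness is exactly an
Ising model with weak couplings. We compare its interaction matrix with
the one predicted by a tree, and find that the model is subcritical when
a certain Hardy operator has norm less than $1$. This holds for
$\lambda<\lambda^*$. The two colors are then almost equally available at
every vertex.

\subsubsection{Comparison with previous work}
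Our starting point is Wolfovitz's analysis of the $H$-free
process~\cite{W}, which builds on work of Erd\H{o}s, Suen and
Winkler~\cite{ESW} and of Spencer~\cite{Sp}. From it we take the idea of
bounding a survival probability through a truncated tree whose levels
give alternating bounds. We also follow its plan of first exposing a
sparse structure, proving it good, and then analysing the remaining
randomness. The recursion $y\mapsto\ee^{\lambda(1-y)}$ and its threshold
appear in~\cite{KLSST}, whose algorithm subsamples a fixed graph to make
it locally a tree. We cannot alter the process or remove cycles. Instead
we show that the noise at distinct vertices is nearly orthogonal on
average over the colors. The rescaling behind our martingales is like the
one used algorithmically in~\cite{BSVW24,BSVW25}, and the layered forest
of Section~\ref{sec:lower} is a version of the one proposed
in~\cite[Appendix~A.3]{BSVW25}.

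\subsubsection{Comparison with the argument of Dudeja, Goswami and Saks}
These authors also split the error at a vertex into a martingale part and
a part inherited from the neighbors, and Lemma~\ref{lem:orth} is close in
spirit to their martingale estimates. They follow the inherited error
from the start of the process, and need density or a random order to
limit its growth. In the proof of Theorem~\ref{thm:main} we go back only
a constant number of levels, so the length of the history plays no role.

\subsection{Organization of the paper}
Section~\ref{sec:main} states four lemmas and deduces both theorems from
them. The lemmas are proved in Sections~\ref{sec:orth}--\ref{sec:lower}.
Section~\ref{sec:obl} is needed only for Theorem~\ref{thm:obl}.

\subsection{Basic notation and conventions}
For a function $f$ on the colors, $\av f:=\frac1q\sum_cf(c)$. \emph{Time
$t$} is the moment after $t$ edges have been handled. We write $\|\cdot\|$
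for the Euclidean norm and the operator norm. The \emph{row sums} of a
matrix are sums of absolute values; the largest of them bounds the norm
of a symmetric matrix. Implicit constants depend only on $\eps$ unless we
say otherwise, and $\Delta$ is assumed to be large. \emph{With high
probability} means with probability $1-o(1)$. We use the following form
of Freedman's inequality, including the case $d=1$.

\begin{fact}[Tropp~\cite{Tropp}]\label{fact:freedman}
Let $Z_0,\ldots,Z_m$ be a martingale of symmetric $d\times d$ matrices,
with increments $D_s$. If always $\|D_s\|\le R$ and
$\|\sum_s\E[D_s^2\mid\text{past}]\|\le\nu$, then
\[
\Pr[\|Z_m-Z_0\|\ge x]\le2d\exp\Big(-\frac{x^2}{2\nu+2Rx/3}\Big).
\]
\end{fact}

\section{Main lemmas and proofs of Theorems~\ref{thm:main} and~\ref{thm:obl}}
\label{sec:main}
For the upper bounds we may assume $q<2\Delta$ and, after adding isolated
vertices, $\Delta<n$. Except in Lemma~\ref{lem:lower} and its proof, we
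assume that $\Delta=\omega(\ln n)$ and
\[
1-\Delta/q\ge\rho:=\ee^{-\lambda},
\]
where $\lambda=\lambda(\eps)>0$ is a constant. We can take $\lambda<1$ in
Theorem~\ref{thm:main}(i) and $\lambda<\lambda^*$ in Theorem~\ref{thm:obl}.
Put $\delta:=(\ln n/q)^{1/3}=o(1)$.

\begin{definition}
Let $F_v$ be the set of free colors at $v$ and let $r_v:=|F_v|/q$. For an
edge $e=uv$ define, using the free sets just before $e$ is colored,
\[
k_e:=|F_u\cap F_v|,\qquad h_{v,e}(c):=\one[c\in F_u]/k_e .
\]
At any time, with the product taken over the edges at $v$ so far, define
\begin{align*}
p_v(c)&:=\prod_{e\ni v}(1-h_{v,e}(c)),&
M_v(c)&:=\frac{\one[c\in F_v]}{p_v(c)},\\
y_v(c)&:=\frac{p_v(c)}{r_v},&
\theta_{uv}&:=\frac{|F_u\cap F_v|}{q\,r_ur_v}.
\end{align*}
A superscript, as in $M_v^t$, specifies the time.
\end{definition}

\begin{definition}[regular time]
Let $0<\eta\le1/2$. Time $t$ is \emph{$\eta$-regular} if at every time
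$s<t$ we have $|\theta_{uv}-1|\le\eta$ for all $u\ne v$. It is
\emph{strongly $\eta$-regular} if at every time $s<t$ we also have
$|y_v(c)-1|\le\eta$ for all $v$ and $c$.
\end{definition}

Up to a regular time every edge has $k_e\ge\rho^2q/2$, and in particular
gets colored. Hence $h_{v,e}=O(1/q)$, $y_v=\Theta(1)$ and
$0\le M_v=O(1)$. Since $M_v(c)y_v(c)=\one[c\in F_v]/r_v$, we have
\begin{equation}\label{eq:id}
\av{M_vy_v}=1,\qquad\theta_{uv}=\av{M_uM_vy_uy_v}.
\end{equation}
Let $E_1$ be the event that for all $\frac12$-regular times $s,t$ and all
$u\ne v$,
\[
|\av{M_v^t}-1|\le\delta,\qquad|\av{M_u^sM_v^t}-1|\le\delta .
\]

\begin{lemma}\label{lem:orth}
Against every adaptive adversary, $\Pr[E_1]=1-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:tree}
If $\lambda<1$, there is a constant $\eta\in(0,\frac12]$ such that, on
$E_1$, whenever time $t$ is $\eta$-regular, so is time $t+1$.
\end{lemma}

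\begin{lemma}\label{lem:obl}
Let $\lambda<\lambda^*$, $\Delta=\omega(\ln^3n)$ and $\eta=q^{-1/5}$, and
let the adversary be oblivious. With high probability, at every strongly
$\eta$-regular time,
\[
|\ln y_v(c)-\ln y_v(c')|\le2q^{-1/4}\qquad\text{for all }v,c,c'.
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $\Delta\le q\le(\frac{\ee}{\ee-1}-\eps)\Delta$. There are a set $S$ of
at most $\lceil q/2\rceil$ colors and an adaptive strategy that builds a
forest of maximum degree at most $\Delta$ on $\exp(O(\ln^2\Delta))$
vertices, with a distinguished vertex $v$ of degree less than $\Delta$,
such that with probability at least $1/(2q)$ either the process fails or
$F_v\subseteq S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Time $0$ is regular. By Lemmas~\ref{lem:orth} and~\ref{lem:tree}, with high
probability all times are regular. This gives (i).

For (ii) we may assume $q\ge\Delta$, as otherwise a star suffices. Run the
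strategy of Lemma~\ref{lem:lower} on $q^3$ disjoint vertex sets. The runs
are independent. So with high probability either the process fails or
$\Delta$ of the distinguished vertices have their free sets inside $S$.
Join these to one new vertex. The new edges need $\Delta>|S|$ distinct
colors from $S$, so the process fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obl}]
Assume $E_1$ and the conclusion of Lemma~\ref{lem:obl}, and let $t$ be
strongly $\eta$-regular. Here $\delta\le q^{-2/9}$. The first identity
in~\eqref{eq:id} gives $y_v(c)=1+O(\delta+q^{-1/4})=1+o(\eta)$ at time $t$,
for all $v$ and $c$. The second gives $\theta_{uv}=1+o(\eta)$. Thus $t+1$
is strongly $\eta$-regular, and by induction all times are.
\end{proof}

\section{Proof of Lemma~\ref{lem:orth}}\label{sec:orth}
Stop the process when some $\theta_{uv}$ first leaves $[\frac12,\frac32]$.
Condition on the past and on the next edge $e$. If $v\in e$ and
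$c\in F_v$, then $e$ receives $c$ with probability $h_{v,e}(c)$. So each
$M_v(c)$ is a martingale that starts at $1$ and changes only when an edge
at $v$ arrives. Such an edge changes $M_v(c)$ by $O(1)$ for one color and
by $O(1/q)$ for the others.

Fix $u\ne v$ and times $s,t$, and follow $\av{M_uM_v}$ with the first
factor frozen at time $s$ and the second at time $t$. It changes in at
most $2\Delta$ steps, by $O(1/q)$ in each. Each change has conditional mean
zero, except possibly the single change caused by the edge $uv$. Omit
that one and apply Fact~\ref{fact:freedman} with $R,\nu=O(1/q)$. A
deviation of $\delta$ has probability at most
$2\exp(-\Omega(\delta^2q))=n^{-\omega(1)}$. The same argument applies to
$\av{M_v}$. There are at most $n^6$ choices of $u,v,s,t$, and the lemma
follows. \qed

\section{Proof of Lemma~\ref{lem:tree}}\label{sec:tree}
Assume $E_1$ and let $t$ be $\eta$-regular, with $\eta$ to be chosen. The
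argument is deterministic. All times considered are at most $t$, and all
$o(1)$ terms are uniform over vertices and times. Say that an interval
$I$ \emph{encloses} a function $f$ on the colors if
$\av{\operatorname{dist}(f,I)}=o(1)$.

\subsection{One level of the tree}
Consider a vertex $v$ at a time when its edges are $vu_1,\ldots,vu_j$, in
order of arrival. Let $M_i,y_i,\theta_i$ be the values of
$M_{u_i},y_{u_i},\theta_{vu_i}$ just before $vu_i$ arrived, and let
$w_i:=1/(q-i+1)$. Then $r_v=\prod_i(1-w_i)$, so $\sum_iw_i\le\lambda$.
Also $h_{v,vu_i}=w_iM_iy_i/\theta_i$. Taking logarithms,
\begin{equation}\label{eq:rec}
\ln y_v=\sum_iw_i\Big(1-\frac{M_iy_i}{\theta_i}\Big)+O(1/q).
\end{equation}

\begin{claim}\label{clm:level}
If $[a_i,b_i]\subseteq[0,O(1)]$ encloses $y_i$ for each $i$, then $\ln y_v$
is enclosed by
\[
\Big[\sum_iw_i(1-b_i/\theta_i),\ \sum_iw_i(1-a_i/\theta_i)\Big].
\]
\end{claim}
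\begin{proof}
In~\eqref{eq:rec}, replace $y_i(c)$ by the nearest point of $[a_i,b_i]$.
The average error is $o(1)$. As $M_i\ge0$, the resulting sum lies between
those obtained by putting $y_i=b_i$ and $y_i=a_i$. It remains to replace
$M_i$ by $1$ in these two sums. The $u_i$ are distinct, so $E_1$ gives
$|\av{(M_i-1)(M_{i'}-1)}|\le3\delta$ for $i\ne i'$. Hence for any numbers
$z_i=O(1/q)$,
\[
\Big\langle\Big(\sum_iz_i(M_i-1)\Big)^2\Big\rangle=O(\delta+1/q)=o(1).
\qedhere
\]
\end{proof}

\subsection{Alternating bounds}
Fix $\zeta\in(0,\frac12)$ with $\lambda_1:=\lambda(1+\zeta)/(1-\zeta)<1$.
Let $g(y):=\ee^{\lambda(1-y)}$ and define
\[
[\alpha_0,\beta_0]:=[0,\ee^\lambda],\qquad
[\alpha_{d+1},\beta_{d+1}]:=
\Big[g\Big(\frac{\beta_d}{1-\eta}\Big),\ g\Big(\frac{\alpha_d}{1+\eta}\Big)\Big].
\]
All these intervals contain $1$. The first encloses every $y_v$, since
$p_v\le1$ and $r_v\ge\ee^{-\lambda}$. By Claim~\ref{clm:level} and induction,
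for each fixed $d$ the interval $[\alpha_d,\beta_d]$ encloses every $y_v$
at every time up to $t$.

Writing $z=g(y)$, we have
$0<(g\circ g)'(y)=\lambda^2z\ee^{\lambda(1-z)}\le\lambda\ee^{\lambda-1}<1$.
So $g\circ g$ is a contraction with fixed point $1$, and for $\eta=0$ both
$\alpha_d$ and $\beta_d$ tend to $1$. By continuity we can fix $d$ and then
$\eta\in(0,\zeta]$ so that
$[\alpha_d,\beta_d]\subseteq I_0:=[1-\zeta,1+\zeta]$. With this $\eta$, the
interval $I_0$ encloses every $y_v$.

\subsection{Removing the normalization}
The intervals above cannot shrink to a point, because $\theta_i$ is known
only to within $\eta$. But $\theta_i$ is the same for all colors, so we now
let the interval depend on the vertex and the time, and track only its
length.

Suppose that every $y_v$, at every time up to $t$, is enclosed by a
subinterval of $I_0$ of length at most $\ell$. By Claim~\ref{clm:level},
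every $\ln y_v$ is enclosed by an interval of length at most
$\lambda\ell/(1-\eta)$. Let $\psi(z)$ be the point of $I_0$ nearest to
$\ee^z$. Then $\psi$ is $(1+\zeta)$-Lipschitz and
$\av{|y_v-\psi(\ln y_v)|}=o(1)$. So every $y_v$ is enclosed by a
subinterval of $I_0$ of length at most $\lambda_1\ell$.

After a constant number of repetitions, the lengths are at most
$\eta/10$. Since $\av{M_vy_v}=1$ and $\av{M_v}=1+o(1)$, each of these
intervals is within $o(1)$ of the point $1$. Hence
$[1-\eta/10,1+\eta/10]$ encloses every $y_v$. By~\eqref{eq:id} and $E_1$, at
time $t$ we have
\[
(1-\eta/10)^2-o(1)\le\theta_{uv}\le(1+\eta/10)^2+o(1)
\]
for all $u\ne v$. So time $t+1$ is $\eta$-regular. \qed

\section{Proof of Lemma~\ref{lem:obl}}\label{sec:obl}
In this section the graph and the order are fixed, $N(v)$ is the
neighborhood of $v$ in the final graph, and \emph{regular} means strongly
$q^{-1/5}$-regular. The last regular time is a stopping time, which we
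call $\tau$.

Fix a time $t$ and colors $c\ne c'$. The process gives the first $t$ edges
a prescribed proper coloring $\chi$ with probability
\begin{equation}\label{eq:gibbs}
\prod_e\frac1{k_e(\chi)}.
\end{equation}
Edges colored $c$ or $c'$ are \emph{Kempe edges}. They form disjoint paths
and cycles, which we call \emph{components}. Let $|K|$ be the number of
vertices of a component $K$, and let $K(u)$ be the component containing
$u$, with $|K(u)|:=0$ if there is none. The \emph{class} of $\chi$
consists of the colorings obtained by exchanging $c$ and $c'$ on some of
the components. We index it by sign vectors $\sigma$, where $\sigma_K=-1$
means that the exchange is made on $K$.

An \emph{end} is a pair $a=(v,e)$, where $e$ is one of the first $t$ edges
and $v\in e$. The other end of $e$ is $\bar a$. We write $a\le b$ if $a$
and $b$ are ends at the same vertex and the edge of $a$ arrives no later
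than that of $b$. Let $F_a$ and $r_a$ be the values of $F_v$ and $r_v$ just
before $e$ arrives; note that $r_a$ does not depend on $\chi$. Put
\[
s_a:=\one[c\in F_a]-\one[c'\in F_a],\qquad
k_a^\circ:=|(F_a\cap F_{\bar a})\setminus\{c,c'\}|.
\]

An exchange on $K$ negates $s_a$ for the ends at vertices of $K$ and
preserves every $k_a^\circ$. The difference $k_e-k_a^\circ$ is constant on
the class unless $s_as_{\bar a}\ne0$, in which case it equals
$(1+s_as_{\bar a})/2$. Suppose that all $k_a^\circ$ are positive. Then
by~\eqref{eq:gibbs} the conditional law of $\sigma$, given the class, is
proportional to $\exp(\frac12\sigma^\top J\sigma)$, where
\begin{equation}\label{eq:J}
J_{KK'}:=-\frac12\sum_{a\text{ at }K,\ \bar a\text{ at }K'}
s_as_{\bar a}\ln\Big(1+\frac1{k_a^\circ}\Big).
\end{equation}
Starting from another member of the class conjugates $J$ by a diagonal
matrix of signs. So the next definition depends only on the class.

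\begin{definition}[good class]
Given constants $L$ and $\gamma>0$, a class is \emph{good} if:
\begin{itemize}
\item[P1] $k_a^\circ\ge\rho^2q/2$ for every end $a$.
\item[P2] $|K|\le L\ln n$ for every $K$, and
$\sum_{u\in N(v)}|K(u)|\le2Lq$ for every $v$.
\item[P3] Every eigenvalue of $J$ is at most $1-\gamma$.
\end{itemize}
\end{definition}

Under P1 we have $|J_{KK'}|=O(|K||K'|/q)$ and $\sum_{K'}|J_{KK'}|=O(|K|)$.
So P1 and P2 imply
\begin{equation}\label{eq:rows}
\sum_{K'}J_{KK'}^2=O(L^3\ln^3n/q)=o(1).
\end{equation}

\begin{proposition}\label{prop:good}
There are constants $L$ and $\gamma\in(0,1)$ such that, with high
probability, the class is good for all $c\ne c'$ and all regular $t$.
\end{proposition}

\begin{proposition}\label{prop:ising}
For every $\gamma\in(0,1)$ there is $\delta_0>0$ with the following property.
Let $J$ be symmetric, with all eigenvalues at most $1-\gamma$ and
$\sum_jJ_{ij}^2\le\delta_0$ for all $i$. If the sign vector $\sigma$ has law
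proportional to $\exp(\frac12\sigma^\top J\sigma)$, then for every vector
$w\ne0$ and every $x>0$,
\[
\Pr[|w^\top\sigma|\ge x]\le2\exp\big(-\gamma x^2/(4\|w\|^2)\big).
\]
\end{proposition}

These two propositions imply Lemma~\ref{lem:obl}. On a good class,
\[
\ln y_v(c')-\ln y_v(c)=\sum_{a\text{ at }v}s_{\bar a}/k_a^\circ+O(1/q).
\]
As a function of $\sigma$, the sum is $w^\top\sigma$ with
$w_K=O(|K\cap N(v)|/q)$, so $\|w\|^2=O(L/q)$ by P2. Thus the probability
that the class is good and the sum exceeds $q^{-1/4}$ in absolute value is
at most $2\exp(-\Omega(\gamma\sqrt q/L))=n^{-\omega(1)}$. A union bound over
$t,v,c,c'$ gives the lemma.

We prove Proposition~\ref{prop:ising} in Section~\ref{sec:ising} and
Proposition~\ref{prop:good} in Sections~\ref{sec:comp}--\ref{sec:eig}.

\subsection{Concentration on a good class}\label{sec:ising}
We use the Bochner method of Boudou, Caputo, Dai Pra and
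Posta~\cite{BCDP}. The related criteria in~\cite{BB,EKZ} restrict the width
of the whole spectrum, whereas we control only its top.

\begin{proof}[Proof of Proposition~\ref{prop:ising}]
Implicit constants in this proof are absolute. Tilt the law by an
arbitrary factor $\exp(h^\top\sigma)$. For a function $f$, let $\partial_if$
be half the difference between its values at $\sigma_i=1$ and
$\sigma_i=-1$. Let $D_if:=f-\E[f\mid\sigma_j,\ j\ne i]$, and let $v_i\le1$ be
the conditional variance of $\sigma_i$ given the other spins. The operator
$\mathcal L:=\sum_iD_i$ is self-adjoint, its kernel consists of the
constants, and
\[
\mathcal E(f):=\E[f\mathcal Lf]=\sum_i\E[(D_if)^2]
=\sum_i\E[v_i(\partial_if)^2].
\]
We claim that for $i\ne j$,
\begin{equation}\label{eq:pair}
\E[D_if\,D_jf]+J_{ij}\E[v_iv_j\,\partial_if\,\partial_jf]
\ge-O(J_{ij}^2)\,\E[v_i(\partial_if)^2+v_j(\partial_jf)^2].
\end{equation}

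Condition on all spins but $x=\sigma_i$ and $z=\sigma_j$. Their law is
proportional to $(1+\alpha x)(1+\beta z)(1+\xi xz)$, where
$\xi=\tanh J_{ij}$ and $|\alpha|,|\beta|<1$. Write $\partial_if=a+mz$ and
$\partial_jf=b+mx$. Then
\[
D_if=\frac{x(1-\alpha x)(1-\xi xz)}{1+\xi\alpha z}\,(a+mz),\qquad
v_i=\frac{(1-\alpha^2)(1-\xi^2)}{(1+\xi\alpha z)^2},
\]
and symmetrically for $j$. Summing over the four values of $(x,z)$ gives
\[
\E[D_if\,D_jf]=\kappa\big[(m-\xi\alpha a)(m-\xi\beta b)
-\xi(a-\xi\alpha m)(b-\xi\beta m)\big],
\]
where
\[
\kappa=\frac{(1-\alpha^2)(1-\beta^2)(1-\xi^2)}
{(1+\xi\alpha\beta)(1-\xi^2\alpha^2)(1-\xi^2\beta^2)}.
\]
Also $v_iv_j=\kappa(1+O(|\xi|))$. With $Q=|a|+|b|$ and $\delta_0$ small, the
left side of~\eqref{eq:pair} is therefore
\[
\kappa\big[m^2+O(|\xi|m^2+|\xi m|Q+\xi^2Q^2)\big]
\ge\kappa\big[m^2/2-O(\xi^2Q^2)\big].
\]
For every $(x,z)$ we have $Q^2=O((\partial_if)^2+(\partial_jf)^2+m^2)$ and
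$\kappa\le2\min(v_i,v_j)$. This proves~\eqref{eq:pair}.

Sum~\eqref{eq:pair} over $i\ne j$, and apply the eigenvalue bound to the
vector $(v_i\partial_if)_i$. Since $|J_{ii}|\le\sqrt{\delta_0}$ and
$v_i^2\le v_i$,
\[
\E[(\mathcal Lf)^2]\ge\big(\gamma-\sqrt{\delta_0}-O(\delta_0)\big)\mathcal E(f)
\ge\frac\gamma2\,\mathcal E(f).
\]
So every nonzero eigenvalue of $\mathcal L$ is at least $\gamma/2$, and
$\operatorname{Var}(w^\top\sigma)\le2\|w\|^2/\gamma$ under every tilt. For the
untilted law, $u\mapsto\ln\E[\ee^{uw^\top\sigma}]$ thus has second derivative
at most $2\|w\|^2/\gamma$. It vanishes at $0$, and so does its derivative,
by symmetry. Markov's inequality now gives the tail bound.
\end{proof}

\subsection{Bounding the components}\label{sec:comp}
Call a component \emph{exceptional} if it is a cycle or has more than $L$
vertices, and \emph{ordinary} otherwise. From now on $L$ is a large
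constant. Implicit constants do not depend on $L$, except in the proof of
Claim~\ref{clm:sample}.

\begin{claim}\label{clm:comp}
With high probability, for all $c\ne c'$ and all regular $t$, every
component has $O(\ln n)$ vertices and every $v$ satisfies
\[
\sum_{u\in N(v):\ K(u)\text{ exceptional}}|K(u)|\le\ee^{-\Omega(L)}q .
\]
\end{claim}
\begin{proof}
Fix $t,c,c'$. Let $G_i$ be the event that the first $t$ edges are colored
and any two vertices share at least $\rho^2q/2-i$ free colors at time $t$.
If $t$ is regular then $G_0$ holds.

Let $k\ell\le\rho^2q/4$. Prescribe $k$ distinct starting vertices, and a
first color in $\{c,c'\}$ for each. We bound the probability that these
start $k$ disjoint Kempe paths of $\ell$ edges each. List the $k\ell$
required edges path by path, and let $B_j$ be the event that the first $j$
of them exist and form disjoint paths.

Take a coloring in $B_j\cap G_i$, where $i<k\ell$. Recolor its $j$th listed
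edge with a color outside $\{c,c'\}$ that is free at both endpoints at
time $t$. There are $\Omega(q)$ choices, and each result lies in
$(B_{j-1}\setminus B_j)\cap G_{i+1}$. A result arises from at most $\Delta$
colorings, since it determines one endpoint and the old color of the
recolored edge. Recoloring changes at most $2\Delta$ of the numbers
$k_e=\Omega(q)$, each by at most $1$. So it changes~\eqref{eq:gibbs} by a
bounded factor. Hence, for a constant $C$,
\[
\Pr[B_j\cap G_i]\le C\Pr[(B_{j-1}\setminus B_j)\cap G_{i+1}].
\]
As $B_j\subseteq B_{j-1}$ and $G_i\subseteq G_{i+1}$, this gives
$\Pr[B_j\cap G_i]\le\kappa\Pr[B_{j-1}\cap G_{i+1}]$, with
$\kappa=C/(C+1)<1$. Therefore $\Pr[B_{k\ell}\cap G_0]\le\kappa^{k\ell}$.

Taking $k=1$ and $\ell$ a large multiple of $\ln n$ proves the first
assertion. Next let $\lfloor L/2\rfloor\le\ell=O(\ln n)$ and
$k_\ell:=\lceil6q\kappa^{\ell/2}+C'\ln n/\ell\rceil$, where $C'$ is a large
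constant. Then $k_\ell\ell\le\rho^2q/4$. In a component with at least
$2\ell$ vertices, every vertex starts a Kempe path of $\ell$ edges. So the
probability that $G_0$ holds and $k_\ell$ such components meet $N(v)$ is at
most
\[
\binom\Delta{k_\ell}2^{k_\ell}\kappa^{k_\ell\ell}
\le\kappa^{k_\ell\ell/2}\le n^{-10}.
\]
After a union bound, the components with more than $L$ vertices
contribute at most
$\sum_\ell(2\ell+1)^2k_\ell\le\ee^{-\Omega(L)}q+O(\ln^3n)$ to the sum in the
claim.

It remains to count short cycles. Up to time $\tau$, each edge becomes a
Kempe edge with conditional probability $O(1/q)$. At most $\Delta^\ell$
cycles of length $\ell$ meet $N(v)$. So the probability that $k$ Kempe
cycles of length at most $L$ meet $N(v)$ by time $\tau$ is at most
$\ee^{O(Lk)}/k!$. For $k=\lceil\ln n\rceil$ this is $n^{-\omega(1)}$. Thus short
cycles contribute $O(L^2\ln n)=o(q)$.
\end{proof}

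\subsection{Analyzing the tree prediction $\bG$}
All matrices in this subsection are indexed by ends. Let
$\Gamma^{(\ell)}_{ab}$ be $s_as_b/q$ times the number of Kempe paths of
$\ell$ edges from the vertex of $a$ to the vertex of $b$. For $\ell=0$ this
number is $1$ if the two vertices coincide and $0$ otherwise.

We now define the deterministic matrices that a tree predicts for these.
Let $T$ be the permutation matrix of $a\mapsto\bar a$ and let
$R:=\operatorname{diag}(r_a)$. Let $A_{ab}:=1/q$ if $a$ and $b$ are at the
same vertex, and $V_{ab}:=1/q$ if $a\le b$; all other entries are $0$. Then
\begin{equation}\label{eq:AV}
\|A\|\le1-\rho,\qquad V+V^\top=A+I/q .
\end{equation}
Put $B:=V-RA$ and $\Psi:=VR+R(A-V)-RAR$. For $a,b$ at the same vertex,
\[
qB_{ab}=\one[a\le b]-r_a,\qquad q\Psi_{ab}=\min(r_a,r_b)-r_ar_b .
\]
Define $\bG^{(0)}:=2\Psi$ and
$\bG^{(\ell)}:=2(-1)^{\ell-1}BT(AT)^{\ell-1}B^\top$ for $\ell\ge1$. Their
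norms are $O((1-\rho)^\ell)$. Finally, let
\[
\bG:=\sum_{\ell\ge0}\bG^{(\ell)}=2\Psi+2B(T+A)^{-1}B^\top,\qquad
X:=-\tfrac12R^{-1}TR^{-1},\qquad H:=R^{-1}V .
\]
All three have norm $O(1)$. The next claim is the only place where we use
$\lambda<\lambda^*$.

\begin{claim}\label{clm:hardy}
$\|H\|\le1-\Omega(1)$.
\end{claim}
\begin{proof}
The matrix $H$ acts separately at each vertex. Represent a vector on the
ends at one vertex by the function $f$ on $[\rho,1]$ that equals its $a$th
entry on $(r_a-1/q,r_a]$ and is zero elsewhere. Applying $H$ amounts to
evaluating $r^{-1}\int_\rho^rf$ at the points $r=r_a$. So up to $O(1/q)$,
the norm of $H$ is at most that of this Hardy operator on $L^2[\rho,1]$.

Substitute $r=\rho\ee^s$ and $u(s)=r^{-1/2}\int_\rho^rf$. The image of $f$
has squared norm $\int_0^\lambda u^2$. Also $u(0)=0$ and
\[
\int_\rho^1f^2=\int_0^\lambda(u'+u/2)^2
=\int_0^\lambda\big(u'^2+u^2/4\big)+u(\lambda)^2/2 .
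\]
Since $\frac{\sqrt3}2\lambda<\frac{2\pi}3$ and
$\frac{\sqrt3}2\cot\frac{2\pi}3=-\frac12$, there is $\nu>\frac{\sqrt3}2$ with
$\nu\lambda<\pi$ and $\nu\cot(\nu\lambda)\ge-\frac12$. Integrating by parts,
\[
\int_0^\lambda(u'^2-\nu^2u^2)
=\int_0^\lambda\big(u'-\nu\cot(\nu s)u\big)^2+\nu\cot(\nu\lambda)u(\lambda)^2
\ge-u(\lambda)^2/2 .
\]
Hence $\int f^2\ge(\nu^2+\frac14)\int u^2$, and $\nu^2+\frac14>1$.
\end{proof}

\begin{claim}\label{clm:inverse}
Every vector $g$ satisfies $\|g\|=O(\|g-X\bG g\|)$.
\end{claim}
\begin{proof}
Put $\phi:=TR(g-X\bG g)$, $h:=(T+A)^{-1}B^\top g$ and $z:=Rg+h$. We have
$\Psi g+Bh=Vz-RAz+R(A-V)g$. So the definitions of $\phi$ and $h$ read
\begin{align*}
TRg+Hz-Az+(A-V)g&=\phi,\\
Th+Az-V^\top g&=0 .
\end{align*}
By~\eqref{eq:AV}, the sum of these equations, and the first one alone,
become
\[
(T+H)z=\phi+g/q,\qquad(T+H^\top)Rg=\phi+(A-H)z+g/q .
\]
The matrix $T$ is orthogonal, so by Claim~\ref{clm:hardy} both $T+H$ and
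$T+H^\top$ have inverses of norm $O(1)$. Thus $\|z\|$, and then $\|g\|$, is
$O(\|\phi\|+\|g\|/q)$. The claim follows.
\end{proof}

\subsection{On $\Gamma$ versus $\bG$}
The actual and predicted matrices are close only after smoothing. Split
the ends at each vertex into consecutive blocks of $\lceil q/L^4\rceil$
ends, with possibly one incomplete block at the end. Let $\Pi$ be the
orthogonal projection onto the vectors that are constant on complete
blocks and zero on incomplete ones, and put $Y:=\Pi X\Pi$. The matrix $Y$
is symmetric and has row sums $O(1)$. Its entry $Y_{ab}$ vanishes unless
the vertices of $a$ and $b$ are adjacent. Since the graph is simple,
\begin{equation}\label{eq:Y}
|Y_{ab}|=O(L^8/q^2).
\end{equation}
Each column of $B$ or $\Psi$ has entries $O(1/q)$ and varies by
$O(L^{-4}/q)$ on all blocks but at most one. Taking the Frobenius norm at
each vertex shows that $(I-\Pi)B$ and $(I-\Pi)\Psi$ have norm $O(L^{-2})$.
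Hence
\begin{equation}\label{eq:Pi}
\|(I-\Pi)\bG\|=\|\bG(I-\Pi)\|=O(L^{-2}).
\end{equation}

\begin{claim}\label{clm:sample}
With high probability, $\|Y(\Gamma^{(\ell)}-\bG^{(\ell)})Y\|=o(1)$ for all
$\ell<L$, all $c\ne c'$ and all regular $t$.
\end{claim}
\begin{proof}
Here constants may depend on $L$. Fix $\ell,c,c',t$ and stop the process at
$\min(t,\tau)$.

\emph{Patterns.} A pattern $\pi$ consists of a path of $\ell$ edges, an
alternating coloring of it by $c$ and $c'$, ends $a$ and $b$ at its first
and last vertex, and colors $x_a,x_b\in\{c,c'\}$. It \emph{occurs} if the
path is colored as prescribed, $x_a\in F_a$ and $x_b\in F_b$. Its sign is
$+$ if $x_a=x_b$ and $-$ otherwise. Then $q\Gamma^{(\ell)}_{ab}$ is the signed
number of occurring patterns from $a$ to $b$. We discard the patterns that
require a color to be free after a path edge has used it, since they
never occur.

Each remaining pattern requires the path edges to take their colors. For
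$O(1)$ pairs $(v,x)$, it also requires $x$ to stay free at $v$ until a
certain edge arrives. That edge is the path edge of color $x$ at $v$ if
there is one, and otherwise the last of $a,b$ at which $x$ is required. So
$\pi$ specifies a set of allowed colors for each edge.

Define $\bar p_\pi$ as follows. If $\ell=0$, it is $\min(r_a,r_b)$ when
$x_a=x_b$, and $r_ar_b$ otherwise. If $\ell\ge1$, it is $q^{-\ell}$,
multiplied by $r_a$ if $x_a$ is not the color of the first path edge, and
by $r_b$ if $x_b$ is not the color of the last. The first and last edges
have the same color exactly when $\ell$ is odd. So the signed sum of
$\bar p_\pi/q$ over the patterns from $a$ to $b$ is $\bG^{(\ell)}_{ab}$,
except that the latter sums over walks rather than paths. Only
$O(q^{\ell-1})$ walks from a given vertex are not paths, so the difference
has row sums $O(1/q)$.

\emph{A martingale for each pattern.} Start with $N_\pi=\bar p_\pi$. When an
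edge arrives, set $N_\pi$ to $0$ if its color is not allowed. Otherwise
divide $N_\pi$ by the conditional probability of an allowed color. While
$N_\pi>0$, this probability is $1/k_e$ for a path edge, $1-O(1/q)$ for
another edge touching the path, and $1$ for the rest. So $N_\pi$ is a
martingale.

For an edge $e$ that meets the path only in $v$, the probability is
$1-\sum_xh_{v,e}(x)$, where $x$ runs over the forbidden colors. Only $O(1)$
edges have both endpoints on the path. Suppose $t\le\tau$ and $\pi$ occurs.
Then the product of all the probabilities is
\[
(1+o(1))\prod_{(v,x)}p_v(x)\prod_{e\text{ on the path}}\frac1{k_e}
=(1+o(1))\,\bar p_\pi ,
\]
where each $p_v(x)$ is taken when its requirement expires, and we used
that $y_v(x)$ and $\theta_{uv}$ are $1+o(1)$. Thus, if $t\le\tau$,
\begin{equation}\label{eq:final}
N_\pi^t=(1+o(1))\,\one[\pi\text{ occurs}].
\end{equation}

At all times $N_\pi=O(W_\pi)$, where $W_\pi$ is the product, over the path
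edges $e$, of $1/q+\one[e\text{ is a Kempe edge when we stop}]$. These
factors sum to at most $3$ over the edges at any vertex. Hence the sum of
$W_\pi$ is $O(q)$ over the patterns with a given first end, and $O(q^2)$
over the patterns whose path contains a given vertex. The conditional
expectation of the absolute change of $N_\pi$ is $O(W_\pi)$ at a path edge,
and $O(W_\pi/q)$ at each of the $O(q)$ other edges touching the path.
Therefore
\begin{equation}\label{eq:var}
\sum_s\E\big[\,|N_\pi^s-N_\pi^{s-1}|\ \big|\ \text{past}\big]=O(W_\pi).
\end{equation}

\emph{Concentration.} Let $Y_a$ denote column $a$ of $Y$, and consider the
matrix martingale
\[
Z:=\frac1q\sum_\pi\pm N_\pi\,Y_aY_b^\top ,
\]
with increments $D_s$. It is symmetric, as patterns can be reversed. Only
patterns touching the $s$th edge contribute to $D_s$. So by~\eqref{eq:Y}
the row sums of $D_s$ are $q^{-1}\cdot O(q^2)\cdot O(q^{-2})=O(1/q)$. Each
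row sum of $D_s^2$ is thus at most $O(1/q)$ times the same row sum of
$D_s$. By~\eqref{eq:var}, the conditional expectations of the $z$th row sums
of the $D_s$ add up to at most
\[
\frac1q\sum_a|Y_{za}|\sum_{\pi\text{ from }a}O(W_\pi)=O(1).
\]
Hence Fact~\ref{fact:freedman} applies with both bounds equal to $O(1/q)$.
It gives $\|Z^t-Z^0\|\le q^{-1/4}$ with probability $1-n^{-\omega(1)}$.

We saw that $Z^0$ is within $o(1)$ of $Y\bG^{(\ell)}Y$ in norm. If $t\le\tau$,
then by~\eqref{eq:final} and the row sum bound, $Z^t$ is within $o(1)$ of
$Y\Gamma^{(\ell)}Y$. A union bound completes the proof.
\end{proof}

\subsection{Bounding the eigenvalues of $J$}\label{sec:eig}
We now prove Proposition~\ref{prop:good}. Choose $\gamma$ small, and then
$L$ large in terms of $\gamma$. Assume the conclusions of
Claims~\ref{clm:comp} and~\ref{clm:sample}. At regular times P1 holds by
regularity and P2 by Claim~\ref{clm:comp}, so only P3 remains.

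\begin{claim}\label{clm:gap}
At a regular time, $J$ has no eigenvalue in $[1-\gamma,1+\gamma]$.
\end{claim}
\begin{proof}
By~\eqref{eq:J}, P1 and P2, $\sum_{K'}|J_{KK'}||K'|=O(L|K|)$. By
Claim~\ref{clm:comp}, the same sum over exceptional $K'$ is at most
$\ee^{-\Omega(L)}|K|$. The Schur test with weights $|K|$ then shows that
setting the exceptional rows and columns to zero changes $J$ by
$\ee^{-\Omega(L)}$ in norm.

For ordinary $K$, let $U_{aK}:=s_a/\sqrt q$ if $a$ is at $K$, and
$U_{aK}:=0$ otherwise. The columns of $U$ have disjoint supports, so
$\|U\|\le\sqrt L$. At each vertex, $s_a$ is constant on an interval of ends
and zero outside it, so $\|(I-\Pi)U\|=O(L^{-3/2})$. Since
$k_a^\circ=(1+o(1))qr_ar_{\bar a}$, the ordinary part of $J$ is within $o(1)$
of $U^\top XU$, and so within $O(1/L)$ of $U^\top YU$.

The matrix $\sum_{\ell<L}\Gamma^{(\ell)}-UU^\top$ counts only paths in
exceptional components. Its row sums are $O(L)$ at the ends of those
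components and $0$ elsewhere. Multiply it by $Y$ on both sides.
By~\eqref{eq:Y} and Claim~\ref{clm:comp}, the row sums become
$O(L^9)\ee^{-\Omega(L)}$. Together with Claim~\ref{clm:sample} and the decay
of $\|\bG^{(\ell)}\|$, this gives
\begin{equation}\label{eq:close}
\|Y(UU^\top-\bG)Y\|\le\ee^{-\Omega(L)}.
\end{equation}

Suppose the claim fails. Then $U^\top YUx=\mu x$ for a unit vector $x$ and
some $\mu$ with $|\mu-1|\le2\gamma$. Put $g:=YUx$. From $U^\top g=\mu x$ we
get $\|g\|\ge1/(2\sqrt L)$ and $YUU^\top g=\mu g$. Applying~\eqref{eq:close} to
the vector $Ux$ gives
\[
\|Y\bG g-g\|\le3\gamma\|g\|.
\]
Now put $g':=X\bG g$. By~\eqref{eq:Pi}, $\|\Pi g'-g\|\le4\gamma\|g\|$, and so
$\|g'\|\ge\|g\|/2$. By~\eqref{eq:Pi} again,
$\|\bG g'-\bG g\|=O(\gamma)\|g\|$. Thus
\[
\|g'-X\bG g'\|=\|X(\bG g-\bG g')\|=O(\gamma)\|g'\|.
\]
For small $\gamma$ this contradicts Claim~\ref{clm:inverse}.
\end{proof}

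Follow $J$ over the regular times. The arrival of an edge affects only the
rows and columns of the components that contain its endpoints.
By~\eqref{eq:rows}, setting these to zero, before or after the arrival,
changes $J$ by $o(1)$ in norm. So the maximum of $0$ and the top eigenvalue
changes by $o(1)$ in each step. It starts at $0$, and by
Claim~\ref{clm:gap} it never enters $[1-\gamma,1+\gamma]$. Hence it stays
below $1-\gamma$. This proves P3, and with it Proposition~\ref{prop:good} and
Lemma~\ref{lem:obl}. \qed

\section{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}
Fix a constant $\lambda\in(1,2)$ such that
$m:=\lceil(1-\ee^{-\lambda})q\rceil<\Delta$, and put $\mu:=(1+\lambda)/2$.
Split the colors into sets $S_0$ and $S_1$ whose sizes differ by at most
$1$, with indices read modulo $2$. Consider a vertex with exactly $m$
edges, all colored. Let $\alpha$ and $\beta$ be the fractions of $S_d$ and
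$S_{d+1}$ that are free at it. The vertex is \emph{$(R,d)$-biased} if
$\alpha\ge R\beta$. For $R\ge1$ this implies $\alpha\ge1-m/q\ge1/8$.

\begin{proposition}\label{prop:amplify}
Let $1+q^{-2/3}\le R\le5\ln q$. Take $m$ vertices that are $(R,d)$-biased.
Suppose their free sets are independent, and each is uniform given the
sizes of its intersections with $S_0$ and $S_1$. Join them in turn to a
new vertex $v$. With probability at least $1/(q+1)$, either the process
fails or both of the following hold:
\begin{enumerate}
\item[(a)] $v$ is $(1+\mu(R-1),d+1)$-biased;
\item[(b)] if $R=5\ln q$, then $F_v\subseteq S_{d+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition on the sizes. Let $x=|F_v\cap S_d|$ and $z=|F_v\cap S_{d+1}|$,
with initial values $x_0$ and $z_0$. Let the next neighbor $u$ have
fractions $\alpha$ and $\beta$. A color of $F_v\cap S_d$ is free at $u$ with
probability $\alpha$. Given this, the expectation of $|F_u\cap F_v|$ is at
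most $1+\alpha x+\beta z$. By Jensen's inequality, the probability $p$ that
$uv$ receives a color from $S_d$ satisfies
\[
p\ge\frac{\alpha x}{1+\alpha x+\beta z},\qquad\text{and so}\qquad
p\ge(1-p)\frac{xR}{z+8R}.
\]
It follows that
\[
Z:=x\prod_{j=z+1}^{z_0}\Big(1+\frac R{j+8R}\Big),
\]
set to $0$ upon failure, is a supermartingale. Indeed, for $Z>0$ the
expected factor by which it changes is at most
$p(1-1/x)+(1-p)(1+R/(z+8R))\le1$. By Markov's inequality, the final value
is at most $(1+1/q)x_0$ with probability at least $1/(q+1)$. Assume that
this happens and that the process has not failed.

Let $\alpha':=z/z_0$ and $\beta':=x/x_0$ be the final fractions at $v$. The
logarithm of the product in $Z$ is at least
$\sum_jR/(j+9R)\ge R\ln(z_0/(z+10R))$. Hence
\begin{equation}\label{eq:ab}
\beta'\le(1+1/q)\big(\alpha'+O(R/q)\big)^R,\qquad
\alpha'+\beta'=2\ee^{-\lambda}+O(1/q).
\end{equation}
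The base of the power is less than $3/4$. For $R=5\ln q$ this forces
$x<1$, which proves (b).

For (a) we may assume $\beta'>0$. By~\eqref{eq:ab},
$\beta'\le\alpha'+o(1)$, so $\alpha'=\Omega(1)$. Put
$b:=\ln(\alpha'/\beta')$ and $\phi(b):=1+\ln\frac{1+\ee^{-b}}2$. The two
parts of~\eqref{eq:ab} give
\[
b\ge(R-1)\ln(1/\alpha')-O(R^2/q),\qquad
\ln(1/\alpha')=\lambda-1+\phi(b)+O(1/q).
\]
Since $R^2/q=o(R-1)$, we get $b\ge(R-1)(\mu-1+\phi(b))$. As $\phi>0$, this
shows that $b>0$. So $\phi(b)\le1$, and $b\ge\mu(R-1)\phi(b)$.

Finally, $\phi(b)\ge b/(\ee^b-1)$. With $s=b/2$, this says that
$1+\ln\cosh s-s\coth s\ge0$. The left side tends to $0$ as $s\to0$, and its
derivative is $(s\cosh s-\sinh s)/(\sinh^2s\cosh s)\ge0$. We conclude that
$\ee^b-1\ge\mu(R-1)$, which is (a).
\end{proof}

Put $R_d:=\min(1+\mu^dq^{-2/3},\,5\ln q)$, and let $D=O(\ln q)$ be the first
index with $R_D=5\ln q$. We define \emph{trials} of depth $d\le D+1$, each
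with a root. A trial is \emph{successful} if the process fails inside it,
or if $d\le D$ and its root is $(R_d,d)$-biased, or if $d=D+1$ and the free
set of its root lies in $S_{D+1}$.

A trial of depth $0$ is a star with $m$ edges, rooted at its center. A
trial of depth $d+1$ first runs $q^3$ trials of depth $d$ on disjoint
vertex sets and takes a new vertex as its root. If at least $m$ of these
trials are successful, it joins the roots of the first $m$ of them to the
new root. The result is a forest of maximum degree at most
$m+1\le\Delta$, and at depth $D+1$ it has $q^{O(\ln q)}$ vertices.

We show by induction that each trial is successful with probability at
least $1/(2q)$. At depth $0$, the number of free colors of $S_0$ at the root
is hypergeometric with variance $\Theta(q)$. Success requires it to exceed
its mean by only $O(q^{1/3})$, which has probability $\frac12-o(1)$.

At depth $d+1$, at least $m$ of the independent subtrials are successful
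with probability $1-o(1)$. The adversary's decisions are invariant under
permutations of the colors that preserve $S_0$ and $S_1$. Condition, for
each subtrial, on whether the process failed in it, on whether it was
successful, and on the two intersection sizes at its root. If there was a
failure, the trial is successful. Otherwise the free sets of the chosen
roots are independent and uniform given their sizes, so
Proposition~\ref{prop:amplify} applies. The success probability is
therefore at least $(1-o(1))/(q+1)\ge1/(2q)$.

A trial of depth $D+1$, with $S=S_{D+1}$, is the strategy required by
Lemma~\ref{lem:lower}. \qed

\begin{thebibliography}{99}
\bibitem{BMN} A.~Bar-Noy, R.~Motwani and J.~Naor, The greedy algorithm is
optimal for on-line edge coloring, \emph{Inform. Process. Lett.} 44 (1992),
251--253.
\bibitem{BB} R.~Bauerschmidt and T.~Bodineau, A very simple proof of the
LSI for high temperature spin systems, \emph{J. Funct. Anal.} 276 (2019),
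2582--2588.
\bibitem{BSVW24} J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc, Online
edge coloring is (nearly) as easy as offline, \emph{Proc. STOC} 2024.
\bibitem{BSVW25} J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc, Online
edge coloring: sharp thresholds, arXiv:2507.21560.
\bibitem{BCDP} A.-S.~Boudou, P.~Caputo, P.~Dai Pra and G.~Posta, Spectral
gap estimates for interacting particle systems via a Bochner-type
identity, \emph{J. Funct. Anal.} 232 (2006), 222--258.
\bibitem{DGS} A.~Dudeja, R.~Goswami and M.~Saks, Randomized greedy online
edge coloring succeeds for dense and randomly-ordered graphs,
\emph{Proc. SODA} 2025; arXiv:2406.13000.
\bibitem{EKZ} R.~Eldan, F.~Koehler and O.~Zeitouni, A spectral condition
for spectral gap: fast mixing in high-temperature Ising models,
\emph{Probab. Theory Related Fields} 182 (2022), 1035--1051.
\bibitem{ESW} P.~Erd\H{o}s, S.~Suen and P.~Winkler, On the size of a random
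maximal graph, \emph{Random Structures Algorithms} 6 (1995), 309--318.
\bibitem{KLSST} J.~Kulkarni, Y.~P.~Liu, A.~Sah, M.~Sawhney and
J.~Tarnawski, Online edge coloring via tree recurrences and correlation
decay, \emph{Proc. STOC} 2022; arXiv:2111.00721.
\bibitem{Sp} J.~Spencer, Maximal triangle-free graphs and Ramsey $R(3,t)$,
manuscript, 1995.
\bibitem{Tropp} J.~A.~Tropp, Freedman's inequality for matrix martingales,
\emph{Electron. Commun. Probab.} 16 (2011), 262--270.
\bibitem{W} G.~Wolfovitz, Lower bounds for the size of random maximal
$H$-free graphs, \emph{Electron. J. Combin.} 16 (2009), R4.
\end{thebibliography}
\end{document}
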